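\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\etta}{\overline{\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\title[Non-equilibrium fluctuations via low-degree coefficients]
{Non-equilibrium fluctuations for a reaction-diffusion model via low-degree coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

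\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jara and Menezes on symmetric exclusion
with births and deaths in the discrete torus. If the process starts from the
product measure whose density is stationary for the hydrodynamic equation, then
its density fluctuations converge to an Ornstein-Uhlenbeck process. The proof
rests on one bound for centred correlations, obtained by applying Duhamel's
formula to the low-degree coefficients of an evolving observable. It works in
dimensions $1$, $2$ and $3$ alike. The same bound gives, in a few lines, their
estimate on the entropy production in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives an elementary proof of the fluctuation theorem of Jara and
Menezes \cite{JM1}. The method is to evolve an observable by the semigroup of
the process, to expand the result in products of centred occupation variables,
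and to follow the $\ell^1$ norm of the coefficients of low degree. Three facts
are enough. Exclusion preserves the degree of a monomial and quickly separates
its sites (Lemma \ref{exclusion}). The reaction lowers the degree only when two
of the sites are neighbours, and then by at most three (Lemma \ref{reaction}).
Finally, the norm stays bounded, because the evolved observable is an average
of functions of few variables (Lemma \ref{apriori}). Duhamel's formula turns
these facts into a bound on all correlations, Theorem \ref{correlations}. After
that, the entropy estimate is a first moment computation and the
Boltzmann-Gibbs principle is a second moment computation.

The proof in \cite{JM1} is a sharp form of Yau's relative entropy method
\cite{Yau}, developed further in \cite{JM2, GJMM}; see \cite{LS} for a recent
multiscale version. It combines flows, replacement by block averages,
subgaussian concentration and a Feynman-Kac inequality. None of these appears
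below, and our proof of the fluctuation theorem does not use entropy. The route
through correlations is older. It goes back to De Masi, Ferrari and Lebowitz
\cite{DFL}, who introduced these models and studied their fluctuations with a
branching dual process, and it grew into the method of $v$-functions
\cite{DP, DPTV, BGT}. From that line of work we take the expansion around the
exclusion semigroup and the branching bound behind Lemma \ref{apriori}. We
avoid its laborious parts: there is no coupling with independent particles, no
gradient estimate for the exclusion kernel, no sum over branching histories and
no hierarchy for two-time correlations. The saving comes from estimating the
coefficients of the observable in place of the correlations of the law. Up to a
small term, coefficients of low degree are fed only by coefficients of low
degree, so Gronwall's lemma applies on any time interval. Expanding a solution
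of the backward equation in this way, and closing the hierarchy with an a
priori bound, is the idea of the duality method of Bresch, Duerinckx and Jabin
for mean-field limits \cite{BDJ}; see also \cite{KJ}. Our argument uses the
self-duality of exclusion and the constant density assumed in \cite{JM1}. We
make no claim about the more general settings of the other works just cited.

\section{Notation and Results}

\subsection{The process and its initial law}

Let $\TT^d_n=\ZZ^d/n\ZZ^d$ and $\Omega_n=\{0,1\}^{\TT_n^d}$. We write
$\eta^{x,y}$ for the configuration $\eta$ with the values at $x$ and $y$
exchanged, and $\eta^x$ for $\eta$ with the value at $x$ flipped. Fix
$\lambda>0$. The reaction-diffusion process $(\eta(t))_{t\ge0}$ has generator
$L_n=n^2L^{ex}+L^r$, where
\[
L^{ex}\phi(\eta)=\sum_{x}\sum_{j=1}^d\big[\phi(\eta^{x,x+e_j})-\phi(\eta)\big],
\qquad
L^r\phi(\eta)=\sum_{x}c_x(\eta)\big[\phi(\eta^x)-\phi(\eta)\big]
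\]
and
\[
c_x(\eta)=1+\lambda(1-\eta_x)\sum_{j=1}^d\eta_{x-e_j}\eta_{x+e_j}.
\]
Denote by $\nu_\theta$ the Bernoulli product measure of density $\theta$, and
by $\mu(\phi)$ the integral of $\phi$ against a measure $\mu$. The reaction
term of the hydrodynamic equation is
\[
F(\theta):=\nu_\theta(L^r\eta_0)=1-2\theta+\lambda d\,\theta^2(1-\theta).
\]
Let $\rho\in(0,1)$ satisfy $F(\rho)=0$ and put $\chi=\rho(1-\rho)$. Throughout,
$\eta(0)$ has law $\nu_\rho$, the law of $\eta(t)$ is $\mu_t$, and $T>0$ is
fixed. For $A\subset\TT_n^d$ we call
\[
\etta_A:=\prod_{x\in A}\etta_x,\qquad \etta_x:=\eta_x-\rho,
\]
a \emph{monomial of degree} $|A|$. The small parameter of the problem is
\[
\eps_n:=\frac{g_d(n)}{n^2},\qquad
g_d(n):=\begin{cases} n,& d=1,\\ \log n,& d=2,\\ 1,& d\ge3.\end{cases}
\]
Constants $C$ may depend on $d,\lambda,\rho,T$, on the degrees involved and on
the integer $R$ of Section \ref{definitions}. They never depend on $n$ or on
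the location of the sets. We assume that $n$ is large, as we may.

\subsection{Correlations, entropy and density fluctuations}

\begin{theorem}[Correlations]\label{correlations}
Let $d\geq 1$ and $b\ge1$. There is $C$ such that, for all $t\le T$ and all
$B\subset\TT^d_n$ with $|B|=b$,
\[
|\mu_t(\etta_B)|\le C\eps_n^{\lceil b/3\rceil}.
\]
\end{theorem}

\begin{theorem}[Entropy Estimate]\label{entropy}
Let $d\ge1$. There is $C$ such that the relative entropy satisfies, for all
$t\le T$,
\[
\partial_tH(\mu_t|\nu_\rho)\le Cn^{d-2}g_d(n)
\qquad\text{and}\qquad
H(\mu_t|\nu_\rho)\le Ct\,n^{d-2}g_d(n).
\]
\end{theorem}

The functions $h_z(\xi)=\cos(2\pi z\cdot\xi)+\sin(2\pi z\cdot\xi)$,
$z\in\ZZ^d$, form an orthonormal basis of $L^2(\TT^d)$. With
$\gamma_z=1+4\pi^2|z|^2$, the Sobolev space $\HH_{-\kappa}$ consists of the
distributions $X$ for which
$\norm{X}_{\HH_{-\kappa}}^2:=\sum_z\gamma_z^{-\kappa}X(h_z)^2$ is finite. For
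smooth $f:\TT^d\to\RR$ set
\[
X^n_t(f):=n^{-d/2}\sum_{x}f\Big(\frac xn\Big)\etta_x(t),
\qquad
\mathcal E(f):=2\chi\norm{\nabla f}_{L^2}^2+2\rho\norm{f}_{L^2}^2 .
\]

\begin{theorem}[Fluctuations]\label{fluctuations}
Let $d\le3$ and $\kappa>1+d/2$. Then $X^n$ converges in law, in the
$J_1$-Skorohod topology of $D([0,T];\HH_{-\kappa})$, to the solution of
\begin{equation}\label{ou}
\partial_tX=\big(\Delta+F'(\rho)\big)X+\sqrt{2\chi}\,\nabla\cdot\dot W
+\sqrt{2\rho}\,\dot W',
\end{equation}
where $\dot W$ and $\dot W'$ are independent space-time white noises.

Precisely, the limit is the continuous process $X$, unique in law, such that
$X_0$ is a white noise of variance $\chi$ and, for every smooth $f$,
\begin{equation}\label{martingale_problem}
M_t(f):=X_t(f)-X_0(f)-\int_0^tX_s\big(\Delta f+F'(\rho)f\big)\dd s
\quad\text{and}\quad M_t(f)^2-t\,\mathcal E(f)
\end{equation}
are martingales in the filtration of $X$. In particular, $X^n(f)$ converges to
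$X(f)$ in $D([0,T];\RR)$.
\end{theorem}

\begin{remark}
The case $d=1$, $\kappa=2$ is Theorem 2.2 of \cite{JM1}, with the constants of
the limit corrected. The statement printed there omits the noise created by
the flips. This noise cannot be dropped: for $f\equiv1$ the quadratic variation
\eqref{bracket} is at least $t$. The drift coefficient is printed there in two
different forms, and its value for $d=1$ is
\[
F'(\rho)=-\frac1{1-\rho}+\frac{2\lambda\rho^2}{1+\lambda\rho^2}.
\]
\end{remark}

\begin{remark}
Theorem \ref{entropy} is Theorem 2.1 of \cite{JM1}, under that paper's standing
assumption on the initial law and with the factor $n^{d-2}$ restored in the
integrated bound. The argument of \cite{JM1} also gives a differential
inequality for the entropy under other initial laws, which we do not consider.
\end{remark}

\subsection{Structure of the fluctuations proof}\label{structure}

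Each Fourier mode of $X^n$ satisfies a scalar linear equation. We solve it and
pass to the limit in the solution. The estimates quoted along the way are
proved in the later sections.

\bigskip
\noindent\textbf{Step 1: Solving for one mode}

Let $M^n_t(f):=X^n_t(f)-X^n_0(f)-\int_0^tL_nX^n_s(f)\dd s$ be Dynkin's
martingale. By Lemma \ref{drift},
\[
L_nX^n(h_z)=-\alpha^n_zX^n(h_z)+N^n(h_z),
\]
where $N^n(h_z)$ collects the monomials of degrees two and three, and
\[
0<\alpha_z^n\longrightarrow\alpha_z:=4\pi^2|z|^2-F'(\rho).
\]
The equation $y_t=U_t-\alpha\int_0^ty_s\dd s$ has the unique solution
\[
y_t=(\Phi_\alpha U)_t:=U_t-\alpha\int_0^te^{-\alpha(t-s)}U_s\dd s .
\]
Therefore
\begin{equation}\label{mild}
X^n(h_z)=\Phi_{\alpha^n_z}U^{n,z},\qquad
U^{n,z}_t:=X^n_0(h_z)+M^n_t(h_z)+\int_0^tN^n_s(h_z)\dd s .
\end{equation}

\bigskip
\noindent\textbf{Step 2: Removing the nonlinear term}

The function $N^n(h_z)$ is a fixed linear combination of $4d$ functions of the
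form treated in Proposition \ref{bg}, the Boltzmann-Gibbs principle. Hence the
integral in \eqref{mild} tends to zero in probability, uniformly in $t\le T$.

\bigskip
\noindent\textbf{Step 3: Convergence of the initial field and of the martingales}

We use the martingale functional central limit theorem
\cite[Theorem 7.1.4]{EK} in the following form. Consider square integrable
vector martingales started at $0$, with jumps bounded by constants that tend to
zero. Suppose that their predictable covariation matrices are continuous in $t$
and converge in probability to $t\Sigma$ for each $t$, with $\Sigma$
deterministic. Then the martingales converge in the $J_1$ topology to a Brownian
motion of covariance $\Sigma$.

Fix $K$. The jumps of $M^n(h_z)$ are at most $Cn^{-d/2}$, and the $h_z$ are
orthogonal for the quadratic form $\mathcal E$. By Lemma \ref{quadvar} and
polarization, $(M^n(h_z))_{|z|\le K}$ converges to independent Brownian motions
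$M(h_z)$ of variances $t\,\mathcal E(h_z)$. By Lindeberg's theorem,
$(X_0^n(h_z))_{|z|\le K}$ converges to independent centred Gaussian variables
$X_0(h_z)$ of variance $\chi$.

Now condition on the event that the second vector lies in a given nonempty open
box. This event is known at time zero and its probability has a positive limit,
so the hypotheses of the martingale theorem still hold, with the same $\Sigma$.
Thus the two vectors converge jointly, and their limits are independent.

\bigskip
\noindent\textbf{Step 4: Conclusion}

By Steps 2 and 3, $(U^{n,z})_{|z|\le K}$ converges to a continuous process. The
map $(\alpha,U)\mapsto\Phi_\alpha U$ is continuous for the uniform norm, so
$(X^n(h_z))_{|z|\le K}$ converges in law to
\begin{equation}\label{limit_modes}
X(h_z):=\Phi_{\alpha_z}\big(X_0(h_z)+M(h_z)\big),\qquad |z|\le K .
\end{equation}
Proposition \ref{tightness} then shows that $X:=\sum_zX(h_z)h_z$ is continuous
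in $\HH_{-\kappa}$ and is the limit of $X^n$ in $D([0,T];\HH_{-\kappa})$.

By construction, the processes \eqref{martingale_problem} are martingales when
$f$ is a finite combination of the $h_z$. The coefficients of a smooth $f$
decay rapidly, so \eqref{mode_bound} extends this to all smooth $f$ by
approximation in $L^2$. Conversely, take any continuous solution of the
martingale problem. By L\'evy's characterization, its $M(h_z)$ are independent
Brownian motions of variances $t\,\mathcal E(h_z)$, independent of $X_0$. Its
modes are then given by \eqref{limit_modes}, which determines its law. This
proves Theorem \ref{fluctuations}. \qed

\section{Results independent of the reaction rates}

\subsection{Definitions}\label{definitions}

The monomials are an orthogonal basis of $L^2(\nu_\rho)$. Every
$\phi:\Omega_n\to\RR$ can thus be written as
\begin{equation}\label{expansion}
\phi=\sum_A\hat\phi(A)\,\etta_A,\qquad
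\hat\phi(A)=\chi^{-|A|}\,\nu_\rho(\phi\,\etta_A).
\end{equation}
Products of monomials are expanded with the identity
\begin{equation}\label{square}
\etta_x^{\,2}=\chi+(1-2\rho)\etta_x .
\end{equation}
Fix an integer $R\ge1$; the value $R=2$ suffices for the three theorems. Call a
set \emph{crowded} if it contains two distinct sites at graph distance at most
$R$. We work with the seminorms
\[
\norm{\phi}_k:=\sum_{|A|\le k}|\hat\phi(A)|,\qquad
[\phi]_k:=\sum_{\substack{|A|\le k\\ A\text{ crowded}}}|\hat\phi(A)| .
\]
Note that $[\phi]_k\le\norm\phi_k$ and $\norm{\phi}_0=|\nu_\rho(\phi)|$.

Let $P_t=e^{tL_n}$ and $S_t=e^{tn^2L^{ex}}$. Duhamel's formula has the two forms
\begin{equation}\label{duhamel}
P_t-S_t=\int_0^tS_{t-s}L^rP_s\dd s=\int_0^tP_{t-s}L^rS_s\dd s .
\end{equation}
Let $A_t$ be the set of occupied sites of the exclusion process with generator
$n^2L^{ex}$, and let $p_t(A,B)$ be its transition kernel. This kernel is
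symmetric and preserves cardinality. For singletons it is a random walk kernel,
written $p_t(x,y)$. An exchange acts on $\etta_A$ by acting on $A$, which gives
the usual self-duality relations
\begin{equation}\label{duality}
S_t\etta_A=\sum_Bp_t(A,B)\,\etta_B,\qquad
\sum_{B\ni y}p_t(A,B)=\sum_{x\in A}p_t(x,y).
\end{equation}
Finally, set $q(t):=(1+n^2t)^{-d/2}$. Direct integration shows that
\begin{equation}\label{green}
\int_0^Tq(t)\dd t\le C\eps_n .
\end{equation}

\subsection{Inequalities}

\begin{lemma}[Exclusion separates sites]\label{exclusion}
For $t\le T$ and $|A|\le k$,
\begin{equation}\label{crowded}
\sum_{B\text{ crowded}}p_t(A,B)\le Cq(t).
\end{equation}
Consequently, for every $\phi$,
\[
\norm{S_t\phi}_k\le\norm\phi_k
\qquad\text{and}\qquad
[S_t\phi]_k\le Cq(t)\norm\phi_k .
\]
\end{lemma}

\begin{proof}
Diagonalize the random walk and use $|\sin(\pi i/n)|\ge2|i|/n$ for
$|i|\le n/2$. This gives
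\[
p_t(x,y)\le\Big(\frac1n\sum_{i\in\ZZ}e^{-16i^2t}\Big)^d
\le n^{-d}(1+t^{-1/2})^d .
\]
Since also $p_t(x,y)\le1$, we have $p_t(x,y)\le Cq(t)$ for $t\le T$. Start $A_t$
from $A$ and let $a_t(x)=\PP(x\in A_t)$. By \eqref{duality}, $a_t(x)\le Cq(t)$
and $\sum_xa_t(x)\le k$.

We recall the proof of Liggett's inequality \cite[Section VIII.1]{Lig},
\[
\PP(x,y\in A_t)\le a_t(x)a_t(y)\qquad(x\ne y).
\]
As a function of $\{x,y\}$, the left side solves $\partial_tv=\mathcal Lv$,
where $\mathcal L$ is the generator of $A_t$ on two-point sets. The right side
solves the same equation with the additional source
$n^2(a_t(x)-a_t(y))^2\ge0$ when $x$ and $y$ are neighbours. The two sides agree
at time zero and $e^{t\mathcal L}$ preserves positivity, so the inequality
holds.

Summing it over the pairs at distance at most $R$ proves \eqref{crowded}. The
other two bounds follow from \eqref{duality}, \eqref{crowded} and the triangle
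inequality.
\end{proof}

The next lemma is the inequality of \cite{Yau} without its dissipative term. It
is used only for Theorem \ref{entropy}.

\begin{lemma}\label{yau}
Let $f_t=\mu_t/\nu_\rho$. Then $\partial_tH(\mu_t|\nu_\rho)\le\nu_\rho(L^rf_t)$.
\end{lemma}

\begin{proof}
We have $f_t>0$ because $\mu_0$ has full support. Differentiating
$H(\mu_t|\nu_\rho)=\mu_t(\log f_t)$ and using $\nu_\rho(\partial_tf_t)=0$, we
get $\partial_tH=\nu_\rho(f_tL_n\log f_t)$. The inequality $a\log(b/a)\le b-a$
gives $f_tL_n\log f_t\le L_nf_t$. Finally $\nu_\rho(L^{ex}f_t)=0$, since
exchanges preserve $\nu_\rho$.
\end{proof}

\section{Correlation and entropy estimates}

The first two subsections contain what we need to know about the reaction.
Theorems \ref{correlations} and \ref{entropy} are proved in the last two.

\subsection{Loss of degree}

\begin{lemma}\label{reaction}
For every $k\ge0$ there is $C$ such that, for all $\phi$,
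\[
\norm{L^r\phi}_k\le C\big(\norm\phi_k+[\phi]_{k+3}\big).
\]
\end{lemma}

\begin{proof}
Let $w_x:=L^r\eta_x=(1-2\eta_x)c_x$. It is a combination of monomials $\etta_D$
with $D\subset\{x-e_j,x,x+e_j\}$ for some $j$, and its constant term is
$F(\rho)=0$; see \eqref{w}. A flip changes only one variable, so
\[
L^r\etta_A=\sum_{x\in A}\etta_{A\setminus\{x\}}\,w_x .
\]
Expand the right side with \eqref{square}. The absolute values of the
coefficients add up to at most $C|A|$. Each monomial that appears contains
$A\setminus\{x-e_j,x,x+e_j\}$ for some $x$ and $j$, so its degree is at least
$|A|-3$. If $A$ is not crowded, then $D$ is disjoint from $A\setminus\{x\}$ and
the degree is $|A|-1+|D|\ge|A|$.

Hence $\norm{L^r\etta_A}_k=0$ unless $|A|\le k$, or $A$ is crowded and
$|A|\le k+3$. In both cases $\norm{L^r\etta_A}_k\le C$. Multiply by
$|\hat\phi(A)|$ and sum over $A$.
\end{proof}

\subsection{An a priori bound}

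\begin{lemma}\label{apriori}
For all $k$ and $b$ there is $C$ such that $\norm{P_t\etta_B}_k\le C$ whenever
$t\le T$ and $|B|=b$.
\end{lemma}

\begin{proof}
We can write $L_n\phi=\sum_\sigma r(\sigma)(\phi\circ\sigma-\phi)$, where
$\sigma:\Omega_n\to\Omega_n$ runs over three kinds of maps:
\begin{itemize}
\item the exchanges $\eta\mapsto\eta^{x,x+e_j}$, with $r(\sigma)=n^2$;
\item the flips $\eta\mapsto\eta^x$, with $r(\sigma)=1$;
\item the births, which replace $\eta_x$ by
$\max\{\eta_x,\eta_{x-e_j}\eta_{x+e_j}\}$, with $r(\sigma)=\lambda$.
\end{itemize}
Let $\phi_t$ be the Markov chain, on a finite set of functions, that starts at
$\etta_B$ and jumps from $\phi$ to $\phi\circ\sigma$ at rate $r(\sigma)$. Then
$|\phi_t|\le1$. Also $\partial_t\EE\phi_t=L_n\EE\phi_t$, so
$P_t\etta_B=\EE\phi_t$.

Let $Z_t$ be the number of variables on which $\phi_t$ depends. Exchanges and
flips do not change it. A birth at $x$ leaves $\phi_t$ unchanged unless
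$\phi_t$ depends on $\eta_x$, and it adds at most two variables. Therefore
\[
\partial_t\EE(1+Z_t)^k
\le\lambda d\,\EE\big[Z_t\big((3+Z_t)^k-(1+Z_t)^k\big)\big]
\le C\,\EE(1+Z_t)^k,
\]
and so $\EE(1+Z_t)^k\le e^{CT}(1+b)^k$.

By \eqref{expansion}, $|\hat\phi_t(A)|\le\chi^{-|A|}$, and $\hat\phi_t(A)=0$
unless $\phi_t$ depends on every variable in $A$. At most $(1+Z_t)^k$ such sets
have $|A|\le k$. Hence
$\norm{P_t\etta_B}_k\le\EE\norm{\phi_t}_k\le\chi^{-k}\,\EE(1+Z_t)^k\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{correlations}}

Put
\[
u_t:=P_t\etta_B,\qquad m_k:=\int_0^T[u_t]_k\dd t .
\]
The quantity to be bounded is $|\mu_t(\etta_B)|=|\nu_\rho(u_t)|=\norm{u_t}_0$.
By \eqref{duhamel},
\begin{equation}\label{backward}
u_t=S_tu_0+\int_0^tS_{t-s}L^ru_s\dd s .
\end{equation}
We apply each of the two seminorms to this identity and use Lemmas
\ref{exclusion} and \ref{reaction}. The first seminorm gives
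$\norm{u_t}_k\le\norm{u_0}_k+C\int_0^t\norm{u_s}_k\dd s+Cm_{k+3}$. By
Gronwall's lemma,
\begin{equation}\label{first}
\sup_{t\le T}\norm{u_t}_k\le C\big(\norm{u_0}_k+m_{k+3}\big).
\end{equation}
The second seminorm gives
\[
[u_t]_k\le Cq(t)\norm{u_0}_k
+C\int_0^tq(t-s)\big(\norm{u_s}_k+[u_s]_{k+3}\big)\dd s .
\]
Integrating in $t$ and using \eqref{green} and \eqref{first}, we obtain
\begin{equation}\label{second}
m_k\le C\eps_n\big(\norm{u_0}_k+m_{k+3}\big).
\end{equation}
Now $\norm{u_0}_k$ equals $0$ for $k<b$ and $1$ for $k\ge b$. Let
$\ell=\lceil b/3\rceil$, so that $3(\ell-1)<b$. Use \eqref{first} with $k=0$,
and then \eqref{second} with $k=3,6,\dots,3\ell$:
\[
\norm{u_t}_0\le Cm_3\le C\eps_n^{\ell-1}m_{3\ell}
\le C\eps_n^{\ell}\,(1+m_{3\ell+3}).
\]
By Lemma \ref{apriori}, $m_{3\ell+3}\le C$. \qed

\subsection{Proof of Theorem \ref{entropy}}

The changes of variables $\eta\mapsto\eta^x$ give
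\[
\nu_\rho(L^rf_t)=\sum_x\mu_t(V_x),\qquad
V_x(\eta):=c_x(\eta^x)\frac{\nu_\rho(\eta^x)}{\nu_\rho(\eta)}-c_x(\eta).
\]
The $V_x$ are translates of one local function, which does not depend on $n$,
and $\nu_\rho(V_x)=0$. So $V_x$ is a fixed combination of monomials of positive
degree, and Theorem \ref{correlations} gives $|\mu_t(V_x)|\le C\eps_n$. By
Lemma \ref{yau}, $\partial_tH(\mu_t|\nu_\rho)\le Cn^d\eps_n=Cn^{d-2}g_d(n)$.
The second bound follows because $H(\mu_0|\nu_\rho)=0$. \qed

\section{Boltzmann-Gibbs Principle}

As in the equilibrium argument of Brox and Rost \cite{BR}, we let the dynamics
act for a time that is long microscopically and short macroscopically.

\begin{proposition}\label{bg}
Let $d\le3$ and let $D\subset\ZZ^d$ be a finite set with $|D|\ge2$. Given
functions $\varphi_n:\TT_n^d\to[-1,1]$, define
\[
Y:=n^{-d/2}\sum_x\varphi_n(x)\,\etta_{x+D},\qquad Y_s:=Y(\eta(s)).
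\]
Then $\sup_{s\le T}\EE Y_s^2\le C$, with $C$ independent of $\varphi_n$, and
\[
\lim_{n\to\infty}\EE\Big[\sup_{t\le T}\Big|\int_0^tY_s\dd s\Big|^2\Big]=0 .
\]
\end{proposition}

\begin{proof}
Let $k=|D|$ and take $R$ at least as large as the diameter of $D$. For large
$n$ the translates $x+D$ are distinct crowded sets. Let $0\le\tau\le T/2$. By
\eqref{duality},
\[
S_\tau Y=\sum_{|A|=k}\beta_A\etta_A,\qquad
\beta_A=n^{-d/2}\sum_x\varphi_n(x)\,p_\tau(x+D,A),
\]
and
\begin{equation}\label{l1}
\sum_A|\beta_A|\le n^{d/2},\qquad
\sum_{A\ni y}|\beta_A|\le kn^{-d/2}\quad\text{for every }y .
\end{equation}
By the symmetry of $p_\tau$ and \eqref{crowded},
\begin{equation}\label{l2}
\sum_A\beta_A^2\le n^{-d}\sum_{x,y}p_{2\tau}(x+D,y+D)\le Cq(\tau).
\end{equation}

For $s\le T$, we split the sum
$\mu_s((S_\tau Y)^2)=\sum_{A,A'}\beta_A\beta_{A'}\,\mu_s(\etta_A\etta_{A'})$
into three parts.
\begin{itemize}
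\item The terms with $A=A'$ contribute at most $Cq(\tau)$, by \eqref{l2}.
\item If $A\ne A'$ and the two sets meet, then \eqref{square} writes
$\etta_A\etta_{A'}$ as a bounded combination of monomials of degrees between
$1$ and $2k$. Its mean is $O(\eps_n)$ by Theorem \ref{correlations}. By
\eqref{l1}, these terms contribute at most
$C\eps_n\sum_y(\sum_{A\ni y}|\beta_A|)^2\le C\eps_n$.
\item If $A$ and $A'$ are disjoint, then $\etta_A\etta_{A'}$ is a monomial of
degree $2k\ge4$. Its mean is $O(\eps_n^2)$ by Theorem \ref{correlations}. By
\eqref{l1}, these terms contribute at most $Cn^d\eps_n^2$.
\end{itemize}
Altogether,
\begin{equation}\label{static}
\sup_{s\le T}\mu_s\big((S_\tau Y)^2\big)
\le C\big(q(\tau)+\eps_n+n^d\eps_n^2\big).
\end{equation}
Since $d\le3$, we have $n^d\eps_n^2\to0$. The choice $\tau=0$ proves the first
assertion.

Now take $\tau=n^{-7/4}$, so that $q(\tau)\to0$. We have
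$\norm{L^r\etta_A}_\infty\le C$ for $|A|=k$. The second form of \eqref{duhamel}
and the first bound in \eqref{l1} therefore give
\[
\norm{P_\tau Y-S_\tau Y}_\infty\le\int_0^\tau\norm{L^rS_sY}_\infty\dd s
\le C\tau n^{d/2}\longrightarrow0 .
\]
Together with \eqref{static}, this shows that
$\delta_n^2:=\sup_{s\le T}\mu_s((P_\tau Y)^2)\to0$. If $s+\tau\le s'\le T$, the
Markov property at time $s'-\tau$ and the Cauchy-Schwarz inequality yield
\[
|\EE[Y_sY_{s'}]|=\big|\EE\big[Y_s\,(P_\tau Y)(\eta(s'-\tau))\big]\big|
\le C\delta_n .
\]
For $|s-s'|<\tau$ we use $|\EE[Y_sY_{s'}]|\le C$. Hence, for every $t\le T$,
\[
\EE\Big|\int_0^tY_s\dd s\Big|^2\le C(\delta_n+\tau)\longrightarrow0 .
\]
To include the supremum, note that for every integer $\ell\ge1$
\[
\sup_{t\le T}\Big|\int_0^tY_s\dd s\Big|^2
\le2\sum_{i=1}^{\ell}\Big|\int_0^{iT/\ell}Y_s\dd s\Big|^2
+\frac{2T}{\ell}\int_0^TY_s^2\dd s .
\]
Take expectations, and let first $n\to\infty$ and then $\ell\to\infty$.
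\end{proof}

\section{Tightness}

Section \ref{structure} gives the convergence of finitely many modes as
processes. It only remains to bound the high modes.

\begin{proposition}\label{tightness}
Let $d\le3$ and let $X(h_z)$ be given by \eqref{limit_modes}. There is $C$,
independent of $z$, such that
\begin{equation}\label{mode_bound}
\EE\Big[\sup_{t\le T}X^n_t(h_z)^2\Big]\le C\gamma_z
\qquad\text{and}\qquad
\EE\Big[\sup_{t\le T}X_t(h_z)^2\Big]\le C\gamma_z .
\end{equation}
If $\kappa>1+d/2$, then $X=\sum_zX(h_z)h_z$ is continuous in $\HH_{-\kappa}$,
and $X^n$ converges in law to $X$ in $D([0,T];\HH_{-\kappa})$.
\end{proposition}

\begin{proof}
For $\alpha\ge0$ we have $\sup_t|(\Phi_\alpha U)_t|\le2\sup_t|U_t|$. It is thus
enough to bound the three terms of $U^{n,z}$ in \eqref{mild}. Recall that
$h_z^2\le2$ and $|\nabla h_z|^2\le2\gamma_z$. By independence,
$\EE X^n_0(h_z)^2\le2\chi$. By Doob's inequality and \eqref{bracket},
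$\EE\sup_tM^n_t(h_z)^2\le C\gamma_z$. The third term contributes at most
$T\int_0^T\EE N^n_s(h_z)^2\dd s\le C$, by the first assertion of Proposition
\ref{bg}. The bound for $X$ is proved in the same way, without the third term.

Let $\Pi_K$ be the projection onto the modes $|z|\le K$. By \eqref{mode_bound},
\[
\EE\Big[\sup_{t\le T}\norm{X^n_t-\Pi_KX^n_t}^2_{\HH_{-\kappa}}\Big]
\le C\sum_{|z|>K}\gamma_z^{1-\kappa},
\]
and likewise for $X$. The right side does not depend on $n$, and it vanishes as
$K\to\infty$ because $2(\kappa-1)>d$. In particular the series defining $X$
converges uniformly almost surely, so $X$ is continuous. For each $K$ we know
that $\Pi_KX^n$ converges in law to $\Pi_KX$. The Skorohod distance is at most
the uniform distance. Hence $\EE G(X^n)\to\EE G(X)$ for every bounded Lipschitz
function $G$ on $D([0,T];\HH_{-\kappa})$.
\end{proof}

\appendix

\section{Generator computations}

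\begin{lemma}\label{drift}
We have $L_nX^n(h_z)=-\alpha_z^nX^n(h_z)+N^n(h_z)$, where
\[
\alpha^n_z=4(n^2+\lambda\chi)\sum_{j=1}^d\sin^2\Big(\frac{\pi z_j}n\Big)-F'(\rho)>0,
\qquad
N^n(f)=n^{-d/2}\sum_xf\Big(\frac xn\Big)Q_x
\]
and
\[
Q_x=\lambda\sum_{j=1}^d\Big[(1-\rho)\etta_{x-e_j}\etta_{x+e_j}
-\rho\,\etta_x\big(\etta_{x-e_j}+\etta_{x+e_j}\big)
-\etta_{x-e_j}\etta_x\etta_{x+e_j}\Big].
\]
\end{lemma}

\begin{proof}
Substitute $\eta_y=\rho+\etta_y$ in
$L^r\eta_x=1-2\eta_x+\lambda(1-\eta_x)\sum_j\eta_{x-e_j}\eta_{x+e_j}$. Since
$F'(\rho)=-2-\lambda d\rho^2+2\lambda d\chi$, the result is
\begin{equation}\label{w}
L^r\eta_x=F(\rho)+F'(\rho)\etta_x
+\lambda\chi\sum_{y\sim x}(\etta_y-\etta_x)+Q_x ,
\end{equation}
where the sum runs over the neighbours of $x$. Moreover $F(\rho)=0$ and
$L^{ex}\eta_x=\sum_{y\sim x}(\etta_y-\etta_x)$. The formula follows on summing
by parts, because $x\mapsto h_z(x/n)$ is an eigenfunction of the discrete
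Laplacian with eigenvalue $-4\sum_j\sin^2(\pi z_j/n)$. Finally, $\alpha_z^n>0$
because
\[
\rho F'(\rho)=\rho F'(\rho)-2F(\rho)=-2(1-\rho)-\lambda d\rho^3<0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{quadvar}
For smooth $f$ and $t\le T$, the predictable quadratic variation
$\langle M^n(f)\rangle_t$ converges to $t\,\mathcal E(f)$ in $L^2$.
\end{lemma}

\begin{proof}
Write $\nabla^n_jf(x)=n[f((x+e_j)/n)-f(x/n)]$. Adding the squared jumps of
$X^n(f)$, weighted by their rates, gives
\begin{equation}\label{bracket}
\langle M^n(f)\rangle_t=\int_0^t\frac1{n^{d}}\sum_x\Big\{
\sum_{j=1}^d\nabla_j^nf(x)^2(\eta_x-\eta_{x+e_j})^2
+f\Big(\frac xn\Big)^2c_x(\eta)\Big\}\dd s,
\end{equation}
with $\eta=\eta(s)$. We have $\nu_\rho((\eta_x-\eta_{x+e_j})^2)=2\chi$ and
$\nu_\rho(c_x)=F(\rho)+2\rho=2\rho$. If the local functions in \eqref{bracket}
are replaced by these means, the integrand becomes a Riemann sum that converges
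to $\mathcal E(f)$.

The error is a finite sum of terms $n^{-d}\sum_xG_x\etta_{x+D}$, where $D$ is a
fixed nonempty set and the numbers $G_x$ are bounded in terms of $f$. For all
but $Cn^d$ pairs $(x,y)$, the sets $x+D$ and $y+D$ are disjoint. By Theorem
\ref{correlations}, the second moment of such a term under $\mu_s$ is
$O(n^{-d}+\eps_n)$, uniformly in $s\le T$.
\end{proof}

\end{document}
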